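\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{url,hyperref}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\etal}{{\em et al.}\ }
\newcommand{\E}{\mathbb{E}}

\title{Fully Dynamic Maximal Independent Set without Influenced Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The fully dynamic maximal independent set (MIS) problem asks for an MIS of an $n$-vertex graph to be kept up to date under edge insertions and deletions. Chechik and Zhang [FOCS 2019] and Behnezhad, Derakhshan, Hajiaghayi, Stein, and Sudan [FOCS 2019] showed that the greedy MIS of a random vertex order can be maintained in worst-case expected $O(\log^4 n)$ time against an oblivious adversary. Blelloch, Brady, Dhulipala, Fineman, and Lo [arXiv 2026] obtained $O(\log^3 n)$ through a simpler analysis of the set of vertices that an update may influence.

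In this paper we give a short, self-contained proof that needs no such set. We run the greedy algorithm on the old and the new graph side by side, and count the edges that survive in exactly one of the two runs. One injection shows that this count does not grow in expectation, and one loop that follows these edges performs the update. The loop makes $O(\log^2 n)$ search tree operations in expectation, and so takes expected $O(\log^3 n)$ time.
\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a graph with $n$ vertices and $m$ edges. A set $M\subseteq V$ is a maximal independent set (MIS) if it spans no edge and every other vertex is adjacent to it. We consider the task of keeping an MIS while the edges of $G$ are inserted and deleted one at a time.

Computing an MIS is a basic form of symmetry breaking in parallel and distributed computing \cite{ABI86,Luby86}. For changing networks, Censor-Hillel, Haramaty, and Karnin \cite{CHK16} proved that an edge update alters the random greedy MIS in at most one vertex in expectation. Finding the altered vertices quickly is harder, because degrees may be large. Assadi, Onak, Schieber, and Solomon \cite{AOSS18} gave a sequential algorithm with $O(m^{3/4})$ amortized update time, and better polynomial bounds followed \cite{DZ18,GK18,AOSS19}.

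Chechik and Zhang \cite{CZ19} and Behnezhad \etal \cite{BDHSS19} independently reached expected update time $O(\log^4 n)$. Recently Blelloch \etal \cite{BBDFL26} lowered this to $O(\log^3 n)$, with an algorithm that also handles batches of updates in parallel. These three algorithms maintain the random greedy MIS and assume an \emph{oblivious} adversary, who fixes the update sequence without seeing the random choices. For adaptive adversaries see \cite{CFZ26}.

\subsection{Our contribution}
We give a simpler proof of the main theorem of \cite{CZ19}, which concerns the following object.

\begin{definition}
Let $\pi:V\to[n]$ be a bijection. Go through the vertices by increasing value of $\pi$, and select a vertex whenever none of its neighbors has been selected. The selected vertices form the \emph{greedy MIS} $M_\pi$.
\end{definition}

A bound on the update time is \emph{worst-case expected} if it holds for the expected cost of each single update, with no amortization. Chechik and Zhang prove the next statement with $O(\log^4 n)$ in place of $O(\log^3 n)$.

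\begin{theorem}\label{main}
Choose $\pi$ uniformly at random. Against an oblivious adversary, $M_\pi$ can be maintained in worst-case expected $O(\log^3 n)$ time per edge insertion or deletion. The order $\pi$ is the only randomness used.
\end{theorem}

The proof takes nothing from the literature on trust except balanced search trees. As in \cite{CZ19}, a high probability bound then follows from a general reduction.

\begin{theorem}[\cite{BFH19}]
Suppose that a dynamic data structure stores $\mathrm{poly}(n)$ items and has worst-case expected update time $\alpha$. Then one can run $\Theta(\log n)$ copies of it, and keep a pointer to a copy that is up to date, so that each update takes $O(\alpha\log^2 n)$ time with high probability.
\end{theorem}

\begin{corollary}
Against an oblivious adversary, an MIS can be maintained with constant-time membership queries so that each update takes $O(\log^5 n)$ time with high probability.
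\end{corollary}

\noindent\textbf{Closest work:} Several ingredients below are known. Our data structure is essentially that of Behnezhad \etal \cite{BDHSS19}, and both \cite{BDHSS19} and \cite{CZ19} propagate changes in the order $\pi$. Lemma~\ref{degree} is the standard degree reduction lemma \cite{BFS12,AOSS19}. The method of revealing $\pi$ one vertex at a time and cancelling the growth of a potential against its decay is applied to undecided vertices and edges in \cite{BBDFL26}. It is applied to paths by Dalirrooyfard, Makarychev, and Mitrovi\'c \cite{DMM24,DMM26}, whose proof of the query bound of Yoshida, Yamamoto, and Ito \cite{YYI09} has the same decay factor as our inequality~\eqref{drift}. What is new, to our knowledge, is to apply the cancellation to the actual difference between the two residual edge sets, and to let that same set drive the update algorithm.

\subsection{Technical overview}
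The edges that remain at step $t$ of the greedy algorithm form a \emph{residual graph}, whose degrees are $O(n\log n/t)$ with high probability. Late changes are therefore cheap, and the difficulty is to show that early changes are rare.

Chechik and Zhang do this with the \emph{influenced set} of \cite{CHK16}, a superset of the vertices that change status. They bound its size conditioned on the positions of the updated endpoints by rearranging permutations, and then study where its members fall in the order. Behnezhad \etal extend the permutation arguments of \cite{CHK16,YYI09} to the vertices whose first MIS neighbor changes, and also use a bound on the parallel depth of random greedy. The simplest earlier proof we know is the sequential case of \cite{BBDFL26}. It defines an auxiliary greedy process in which vertices and edges may be undecided, and shows that this process covers every true change. It then bounds the probability that an early step is influenced, treats late steps separately, and charges the work to two-hop neighborhoods of influenced vertices.

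We use only the set $D_t$ of edges that lie in exactly one of the old and the new residual graph at step $t$. At first $D_t$ is the updated edge. An edge $xy$ common to both graphs can enter the set only when the next vertex $z$ is joined to one of its ends, say $x$, by an edge of $D_t$. But $y$ is just as likely as $z$ to come next, and $y$ would eliminate $x$ in both runs, which takes $zx$ out of the set. So gains are paid for by losses. It follows that the $t$-th vertex meets at most $2/n$ edges of $D_t$ in expectation, for every $t$.

The algorithm keeps $D_t$ inside a queue, and scans at most one residual adjacency list for each edge of $D_t$ that the $t$-th vertex meets. The expected number of scanned edges is thus
\[
\sum_{t=1}^n \frac 2n\cdot O\Big(\frac{n\log n}{t}\Big)=O(\log^2 n).
\]
There is no auxiliary process to compare with the real one, no conditioning on the positions of the endpoints, and no grouping of steps into ranges. Insertions and deletions are handled by the same loop and the same proof.

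\section{Preliminaries}
Graphs are simple and $n\ge 2$. We write $xy$ for an unordered pair, so $xx$ is never an edge, and $\Delta(F)$ for the maximum degree of an edge set $F$. Let $z_t=\pi^{-1}(t)$. The \emph{rank} of a pair $xy$ is $\min\{\pi(x),\pi(y)\}$. The \emph{elimination time} of a vertex $x$ is
\[
\tau(x)=\min\{\pi(z)\mid z\in M_\pi,\ zx\in E\},\qquad\text{where }\min\emptyset=\infty .
\]
Thus $\tau(x)=\infty$ if $x\in M_\pi$, and $\tau(x)<\pi(x)$ otherwise. For $1\le t\le n+1$, the \emph{residual edges} at step $t$ are
\[
E_t=\{xy\in E\mid \tau(x)\ge t\text{ and }\tau(y)\ge t\},
\]
so that $E=E_1\supseteq E_2\supseteq\cdots$.

\begin{lemma}[folklore]\label{basic}
The following hold for every order $\pi$.
\begin{enumerate}[(a)]
\item Every edge of $E_t$ has rank at least $t$.
\item For $t\le n$, we have $\tau(x)=t$ if and only if $z_tx\in E_t$.
\item For $t\le n$, we have $E_{t+1}=\{xy\in E_t\mid z_tx\notin E_t\text{ and }z_ty\notin E_t\}$.
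\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $xy\in E$ and $\pi(x)<t$. If $x\in M_\pi$ then $\tau(y)<t$, and otherwise $\tau(x)<t$.

(b) If $\tau(x)=t$, then $z_t$ is a neighbor of $x$ with $\tau(z_t)=\infty$, so $z_tx\in E_t$. Conversely, if $z_tx\in E_t$, then $\tau(z_t)\ge t=\pi(z_t)$ forces $z_t\in M_\pi$, and so $t\le\tau(x)\le t$.

(c) This follows from (b) and the definition of $E_{t+1}$.
\end{proof}

We reveal the random order one vertex at a time. By (c), the prefix $z_1,\dots,z_{t-1}$ determines $E_t$. Given this prefix, $z_t$ is uniform among the other $n-t+1$ vertices, and by (a) these include all endpoints of edges of $E_t$.

\begin{lemma}[\cite{BFS12,AOSS19}]\label{degree}
With probability at least $1-n^{-3}$, we have $\Delta(E_t)\le (10n\ln n)/t$ for all $t\in[n]$.
\end{lemma}
\begin{proof}
Fix $x$ and $t$, and let $k=(10n\ln n)/t$. We may assume $k<n$, and then $t\ge2$. Given any prefix for which $x$ has more than $k$ neighbors in $E_s$, the vertex $z_s$ is one of them with probability at least $k/n$, and then $x$ has no edge in $E_{s+1}$. For $x$ to have more than $k$ neighbors in $E_t$, it must escape this at each step $s<t$. This has probability at most $(1-k/n)^{t-1}\le e^{-kt/(2n)}=n^{-5}$. Take a union bound over $x$ and $t$.
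\end{proof}

Now fix an update, which inserts or deletes an edge $uv$ and turns $G$ into $G'=(V,E')$. Since the adversary is oblivious, we may regard $G$ and $G'$ as fixed and $\pi$ as uniform. Define $\tau'$ and $E'_t$ from $G'$ and the same order $\pi$. The \emph{common} and the \emph{differing} edges at step $t$ are
\[
C_t=E_t\cap E'_t\qquad\text{and}\qquad D_t=(E_t\cup E'_t)\setminus C_t .
\]
In particular $D_1=\{uv\}$. The next lemma describes how differing edges arise. We use it both to count them and to find them.

\begin{lemma}\label{birth}
Every $e\in D_{t+1}\setminus D_t$ can be written as $e=xy$ with
\[
xy\in C_t,\qquad z_tx\in D_t,\qquad z_ty\notin C_t .
\]
\end{lemma}
\begin{proof}
By symmetry assume $e\in E'_{t+1}\setminus E_{t+1}$. Then $e\in E'_t$, and $e\notin D_t$ gives $e\in C_t$. Apply Lemma~\ref{basic}(c) to both graphs. As $e\in E_t\setminus E_{t+1}$, we can write $e=xy$ with $z_tx\in E_t$. As $e\in E'_{t+1}$, neither $z_tx$ nor $z_ty$ is in $E'_t$.
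\end{proof}

\begin{lemma}\label{key}
Let $R_t$ be the number of edges of $D_t$ incident to $z_t$. For every $t\in[n]$,
\[
\E[R_t]\le (n-t)\Big/\binom n2\le \frac 2n .
\]
\end{lemma}
\begin{proof}
Fix $z_1,\dots,z_{t-1}$, which fixes $C_t$ and $D_t$, and let $r=n-t+1$. Let $z$ be one of the $r$ remaining vertices. Call $(z,e)$ a \emph{gain} if the choice $z_t=z$ gives $e\in D_{t+1}\setminus D_t$, and a \emph{loss} if it gives $e\in D_t\setminus D_{t+1}$.

For each gain $(z,e)$, write $e=xy$ as in Lemma~\ref{birth} and map
\[
(z,\,xy)\ \longmapsto\ (y,\,zx).
\]
The image is a loss: $zx\in D_t$, and since $xy\in C_t$, choosing $y$ removes all edges at $x$ in both graphs. The map is injective, because $x$ can be recovered from the image as the only endpoint of $zx$ that is joined to $y$ in $C_t$.

In the image, $y$ is not an endpoint of $zx$, since $xy\in C_t$ and $zx\notin C_t$. On the other hand, by Lemma~\ref{basic}(c), each edge of $D_t$ forms a loss with each of its own two endpoints. So losses outnumber gains by at least $2|D_t|$, and
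\begin{equation}\label{drift}
\E\big[\,|D_{t+1}|\ \big|\ z_1,\dots,z_{t-1}\big]\le\Big(1-\frac 2r\Big)|D_t| .
\end{equation}
We have $|D_1|=1$, and $(1-\frac2r)\binom r2=\binom{r-1}2$ for $r\ge 2$. Induction on $t$ therefore gives $\E[|D_t|]\le\binom r2/\binom n2$. Finally, given the prefix, each edge of $D_t$ contains $z_t$ with probability $2/r$. Hence $\E[R_t]=\frac2r\,\E[|D_t|]\le (r-1)/\binom n2$.
\end{proof}

\section{The Main Algorithm}

\subsection{Data structure}
Each vertex $x$ stores a value $d(x)\in[n]\cup\{\infty\}$, which equals $\tau(x)$ between updates. Thus $M_\pi=\{x\mid d(x)=\infty\}$, and this set can be kept in a linked list at constant cost per change of $d$.

The \emph{key} of an edge $xy$ is $\min\{d(x),d(y)\}$. Each vertex keeps its incident edges in a balanced search tree, sorted by key and then by the other endpoint. In the worst case, inserting or deleting an edge takes $O(\log n)$ time, and listing the set $L$ of edges at $x$ with key at least $t$ takes $O((1+|L|)\log n)$ time. The structure uses $O(n+m)$ space. For the initial graph it is built in $O((n+m)\log n)$ time by running the greedy algorithm.

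\subsection{Update algorithm}
An update has to turn $d=\tau$ into $d=\tau'$. Algorithm~\ref{update} does so by enforcing the equivalence of Lemma~\ref{basic}(b) in increasing order of $t$. The pairs that remain to be tested form a set $Q$, kept without repetitions in a search tree sorted by rank and then by the later endpoint.

\begin{algorithm}[ht]
\caption{\textsf{Update}$(u,v)$}\label{update}
insert $uv$ into, or delete $uv$ from, the trees of $u$ and $v$\;
$Q\leftarrow\{uv\}$\;
\While{$Q\ne\emptyset$}{
  remove from $Q$ a pair of smallest rank $t$, and write it as $z_tx$\;
  \If{exactly one of {\rm (A) ``$z_tx$ is an edge of $G'$ with key $\ge t$''} and {\rm (B) ``$d(x)=t$''} holds}{
    $L\leftarrow$ the edges of $G'$ at $x$ with key $\ge t$\;
    set $d(x)\leftarrow t$ if (A) holds, and $d(x)\leftarrow\infty$ otherwise\;
    move each edge of $L$ to its new key in the trees of both endpoints\;
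    add to $Q$ each edge of $L$ whose rank is greater than $t$\;
  }
}
\end{algorithm}

We call an execution of the last four lines a \emph{repair} of $x$. A repair adds to $Q$ only pairs of rank greater than the current rank $t$. So the execution splits into \emph{rounds} $t=1,\dots,n$, where round $t$ tests each pair of rank $t$ in $Q$ once. Empty rounds cost nothing. Each of (A) and (B) implies $d(x)\ge t$, and hence
\begin{equation}\label{frozen}
\text{a repair in round $t$ changes $d(x)$ from a value $\ge t$ to a value $\ge t$.}
\end{equation}
In particular no key outside $L$ changes, so the trees stay correct.

\subsection{Correctness}
The point of the following proof is that, for a vertex $x$ not yet eliminated in $G'$, test (A) reads the new residual graph and test (B) reads the old one.

\begin{lemma}\label{correct}
For every $1\le t\le n+1$, the following hold after rounds $1,\dots,t-1$.
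\begin{enumerate}[(i)]
\item $\min\{d(x),t\}=\min\{\tau'(x),t\}$ for every vertex $x$.
\item $D_t\subseteq Q$.
\end{enumerate}
Moreover, each round $t\le n$ makes at most $R_t$ repairs, and each of them has $|L|\le\Delta(E'_t)$.
\end{lemma}
\begin{proof}
Both invariants hold for $t=1$. Assume that they hold at the start of round $t\le n$. By \eqref{frozen}, invariant (i) stays true throughout the round, so the edges with key at least $t$ are exactly those of $E'_t$. Therefore (A) says that $z_tx\in E'_t$, and $L$ is the set of edges of $E'_t$ at $x$.

If $\tau'(x)<t$, then $d(x)=\tau'(x)$ already, and by \eqref{frozen} the vertex $x$ is not repaired.

Suppose that $\tau'(x)\ge t$, and so $d(x)\ge t$. No earlier round $s$ has set $d(x)$ to $s$, since by \eqref{frozen} that value would have stayed. So at the start of round $t$, either $d(x)$ still equals $\tau(x)$, or it has been changed from $\tau(x)<t$ to $\infty$. In both cases (B) says that $\tau(x)=t$, which by Lemma~\ref{basic}(b) means $z_tx\in E_t$. Thus (A) and (B) disagree exactly when $z_tx\in D_t$. In that case the pair $z_tx$ is tested in this round, because it lies in $Q$ by (ii) and has rank $t$ by Lemma~\ref{basic}(a). We conclude that
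\begin{equation}\label{who}
x\text{ is repaired in round }t\quad\Longleftrightarrow\quad \tau'(x)\ge t\ \text{ and }\ z_tx\in D_t .
\end{equation}
This proves the last sentence of the lemma.

Whether it is repaired or not, a vertex with $\tau'(x)\ge t$ ends the round with $d(x)=t$ if $z_tx\in E'_t$, and with $d(x)>t$ otherwise. By Lemma~\ref{basic}(b) for $G'$, this gives (i) for $t+1$.

For (ii), let $e\in D_{t+1}$. Its rank exceeds $t$, so round $t$ does not remove it from $Q$. If $e\in D_t$, it is already in $Q$. Otherwise, by Lemma~\ref{birth}, $e$ lies in $E'_t$ and has an endpoint $x$ with $z_tx\in D_t$. Then $\tau'(x)\ge t$, so $x$ is repaired by \eqref{who}, and this repair adds $e$ to $Q$.
\end{proof}

Invariant (i) for $t=n+1$ gives the following.

\begin{corollary}\label{final}
Algorithm~\ref{update} ends with $d=\tau'$, and so it maintains the greedy MIS.
\end{corollary}

\subsection{Running time analysis}
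\begin{proof}[Proof of Theorem~\ref{main}]
By Corollary~\ref{final} it remains to bound the time. Let $W$ be the sum of $|L|$ over all repairs in the update. At most $1+W$ pairs enter $Q$, so the update makes $O(1+W)$ search tree operations and takes $O((1+W)\log n)$ time. By Lemma~\ref{correct},
\[
W\le\sum_{t=1}^n R_t\,\Delta(E'_t).
\]
This sum is always at most $n^3$. By Lemma~\ref{degree} for $G'$, it is at most $\sum_t R_t\cdot(10n\ln n)/t$ outside an event of probability at most $n^{-3}$. Lemma~\ref{key} now yields
\[
\E[W]\le n^3\cdot n^{-3}+\sum_{t=1}^n\E[R_t]\cdot\frac{10n\ln n}{t}\le 1+20\ln n\sum_{t=1}^n\frac1t=O(\log^2 n).
\]
Hence every update takes expected $O(\log^3 n)$ time.
\end{proof}

We close with two by-products of the proof.

First, the third logarithm comes only from the search trees. A van Emde Boas tree \cite{vEB77} supports insertion, deletion and successor search on a subset of $[U]$ in $O(\log\log U)$ worst-case time on a word RAM, using $O(U)$ space. Our tree entries are pairs of integers of size $O(n)$, so we may take $U=O(n^2)$. At the price of polynomial space and preprocessing, the expected update time becomes $O(\log^2 n\log\log n)$. According to \cite{BBDFL26}, Das and Kuszmaul proposed the same substitution for the data structure of \cite{BDHSS19}.

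Second, if $\tau(x)\ne\tau'(x)$, then $z_tx\in D_t$ for $t=\min\{\tau(x),\tau'(x)\}$, by Lemma~\ref{basic}(b). So the expected number of vertices whose elimination time changes is at most $\sum_t\E[R_t]\le\sum_t(n-t)/\binom n2=1$. These vertices include all those that enter or leave $M_\pi$, which recovers the bound of \cite{CHK16} for edge updates.

\end{document}
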